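\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\CD}{\mathcal D}

\title[Branching laws in the defining characteristic]{Steinberg's
restriction theorem for spherical subgroups, and branching laws of finite
classical groups in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the restriction of irreducible representations from
$GL_n(\Fq)$ to $GL_{n-1}(\Fq)$ in the defining characteristic.
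Multiplicity one holds for all $n$ and $q$, with one exception up to twist:
for the two Steinberg representations the multiplicity is $n$. For every
representation other than a twist of the Steinberg representation, the socle
of the restriction is the same for the finite group and for the algebraic
group.

We obtain the same conclusions for unitary and orthogonal groups when the
coordinates of the highest weight are at most $q-2$. They follow from an
analogue of Steinberg's restriction theorem for spherical subgroups of
arbitrary reductive groups over $\Fq$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, let $k$ be an algebraic closure of $\Fq$,
and let $(G,G')$ be one of the following pairs of groups over $\Fq$:
\begin{equation}\label{pairs}
(GL_n,GL_{n-1}),\qquad (U_n,U_{n-1}),\qquad (SO_n,SO_{n-1}).
\end{equation}
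Here $n\ge2$. In the last case we assume that $n\ge3$ and $p$ is odd, and
we allow any non-degenerate quadratic spaces. We write $F$ for the Frobenius
map, so that $G^F=G(\Fq)$. The \emph{branching problem} asks for the spaces
\begin{equation}\label{hom}
\Hom_{G'^F}(\sigma',\sigma),
\end{equation}
where $\sigma$ and $\sigma'$ are irreducible representations of $G^F$ and
$G'^F$. For complex representations it was solved for $GL_n$ by Thoma
\cite{Th} (see also \cite{Ze}). For the other families it is the finite
Gan--Gross--Prasad problem \cite{GGP,LW,Wa}. The complex multiplicities are
bounded independently of $q$ \cite{AA,Sh}, but they often exceed one.

This article treats the coefficient field $k$, where the irreducible
representations are the \emph{Serre weights}. For a dominant weight
$\lambda$, let $V(\lambda)$, $H^0(\lambda)$ and $L(\lambda)$ be the Weyl
module, the induced module and the simple module of highest weight $\lambda$
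\cite{Ja}. We call $\lambda$ \emph{restricted} if
$\langle\lambda,\alpha^\vee\rangle\le q-1$ for every simple root $\alpha$,
and \emph{strictly restricted} if
$\langle\lambda,\alpha^\vee\rangle\le q-2$ for every simple root $\alpha$.
By Steinberg's restriction theorem \cite{St}, the $L(\lambda)$ with
$\lambda$ restricted are simple for $G^F$. They exhaust the Serre weights
when the derived group is simply connected.

The composition factors of such a module under $G'$ need not be restricted.
On passing to $G'^F$, a simple factor may therefore break up, an extension
may split, and different factors may become isomorphic. Two questions
arise.

\begin{question}\label{q}
In the defining characteristic, does \eqref{hom} have dimension at most
one? Do its elements come from homomorphisms for the algebraic group $G'$?
\end{question}

The known comparison theorems between a finite group of Lie type and its
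algebraic group \cite{CPSK,LS} require the weights of the module to be small
relative to $q$. They do not answer Question~\ref{q}, because the
coordinates of a restricted weight of $GL_n$ may differ by as much as
$(n-1)(q-1)$. The closest results known to us are Smith's theorem \cite{Sm}
on unipotent radicals of parabolic subgroups, and results in rank one:
tensor products for $GL_2(\mathbb F_p)$ \cite{Gl}, restriction to a subfield
\cite{Gu,GG}, and mod $p$ branching for $p$-adic $GL_2$ \cite{Mo,CW}. We know
of no earlier answer for general $n$.

\medskip
Our first theorem answers Question~\ref{q} completely for general linear
groups. A weight $\mu$ of $GL_{n-1}$ \emph{interlaces} $\lambda$ if
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$. Put $\mathbf 1=(1,\dots,1)$.
We call $\lambda$ a \emph{Steinberg weight} if
$\lambda_i-\lambda_{i+1}=q-1$ for all $i$. We call a pair $(\lambda,\nu)$
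\emph{exceptional} if $\lambda$ is a Steinberg weight and
$\nu\in(\lambda_1,\dots,\lambda_{n-1})+(q-1)\mathbb Z\mathbf 1$. The
exceptional pairs are the simultaneous twists of the two Steinberg
representations.

\begin{theorem}[General Linear Groups]\label{thm:GL}
Let $\lambda$ and $\nu$ be restricted weights of $G=GL_n$ and $G'=GL_{n-1}$.
\begin{enumerate}
\item Suppose that $(\lambda,\nu)$ is not exceptional. If some
$\mu\in\nu+(q-1)\mathbb Z\mathbf 1$ interlaces $\lambda$, then
\[
\Hom_{G'^F}(V(\nu),H^0(\lambda))=\Hom_{G'}(V(\mu),H^0(\lambda))\simeq k .
\]
If there is no such $\mu$, the left-hand side is zero.
\item The space $\Hom_{G'^F}(L(\nu),L(\lambda))$ has dimension $n$ if
$(\lambda,\nu)$ is exceptional, and dimension at most one otherwise.
\item If $\lambda$ is not a Steinberg weight, the simple $G'^F$-submodules
of $H^0(\lambda)$, and hence of $L(\lambda)$, are exactly its simple
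$G'$-submodules.
\end{enumerate}
\end{theorem}

Thus the known results for the algebraic group, such as those of Kleshchev
\cite{Kl}, carry over to the finite group. For example, for a non-Steinberg
restricted weight $\lambda$, the module $L(\lambda)$ is semisimple over
$GL_{n-1}(\Fq)$ if and only if it satisfies the combinatorial criterion of
Brundan, Kleshchev and Suprunenko \cite{BKS}.

\medskip
Our second theorem concerns an arbitrary connected reductive group $G$ over
$\Fq$. A closed connected subgroup $H$ is \emph{spherical} if it has an open
orbit in the flag variety. We call it \emph{tame} if, at a point of this
orbit, the orbit map is separable and the unipotent elements of the
stabilizer form a connected group. Symmetric subgroups are tame for odd $p$.
So are the reductions, at almost all primes, of a connected spherical
subgroup defined over a number field (Section~\ref{sec:ex}). Let $K$ be the
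subgroup generated by the unipotent elements of $H$. It is connected, it has
no non-trivial character, and $H/K$ is a torus.

\begin{theorem}[Restriction Theorem for Spherical Subgroups]\label{thm:main}
Let $H\subset G$ be a connected $F$-stable spherical subgroup, and let
$\lambda$ be strictly restricted.
\begin{enumerate}
\item A section in $H^0(\lambda)$ is zero if it vanishes at all rational
points of the open $H$-orbit.
\item If $H$ is tame, then $H^0(\lambda)^{K^F}=H^0(\lambda)^K$.
\end{enumerate}
\end{theorem}

In particular, for tame $H$, the $H^F$-fixed vectors of $L(\lambda)$ are sums
of eigenvectors of the algebraic group $H$. If moreover $H$ is semisimple,
then $L(\lambda)^{H^F}=L(\lambda)^H$, and this space has dimension at most
one. There is no lower bound on $p$ or $q$. Statement (2) becomes false if
we replace $q-2$ by $q-1$, or drop sphericity, or drop separability
(Examples~\ref{ex:sharp} and~\ref{ex:insep}).

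Our third theorem applies this to the remaining pairs in \eqref{pairs}.

\begin{theorem}[Unitary and Orthogonal Groups]\label{thm:UO}
Let $(G,G')$ be as in \eqref{pairs}, and let $\lambda$ be a strictly
restricted weight of $G$. The simple $G'^F$-submodules of $H^0(\lambda)$ are
exactly its simple $G'$-submodules, and they are pairwise non-isomorphic over
$G'^F$. In particular, for $\sigma=L(\lambda)$ and every Serre weight
$\sigma'$ of $G'^F$, the space \eqref{hom} has dimension at most one.
\end{theorem}

Two matters are not settled here. For unitary and orthogonal groups we do not
treat the weights $\lambda$ that have a coordinate
$\langle\lambda,\alpha^\vee\rangle=q-1$. Also, for simple modules, our results
identify the finite branching problem with the algebraic one, but do not give
a combinatorial solution of the latter.

\medskip
\emph{Plan of the article.} Part~\ref{part:sph} proves
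Theorem~\ref{thm:main}. An invariant function on the rational points of the
open orbit is a combination of monomials in the equations of the boundary
divisors. The finite group determines their exponents only up to congruence.
We recover the exponents exactly from the bound on the degree along the fibers
of rank one. The use of these equations as coordinates, and the reduction to
rank one, are standard in the theory of spherical varieties \cite{Br,Kn}.
Section~\ref{sec:conv} fixes the conventions, Section~\ref{sec:rank1} treats
relative rank one, and Section~\ref{sec:proof} passes to the general case.
Part~\ref{part:br} proves Theorems~\ref{thm:GL} and~\ref{thm:UO} and closes
with examples. The proof of Theorem~\ref{thm:GL} uses only
Lemma~\ref{lem:eval} from Part~\ref{part:sph}.

\part{Spherical subgroups over finite fields}\label{part:sph}

\section{Conventions and Preliminaries}\label{sec:conv}

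This section introduces the monomials on which all later arguments are based.
Subgroups are closed and reduced. Until Section~\ref{ss:red} we assume that
$G$ is semisimple and simply connected. Then $k[G]$ is factorial and its
units are constant.

\subsection{Induced Modules}
Fix an $F$-stable maximal torus $T$ and an $F$-stable Borel subgroup $B=TU$,
whose roots we take to be negative. Let $B^+=TU^+$ be the opposite Borel
subgroup. Let $\Delta$ be the set of simple roots, let $\omega_\alpha$ be the
fundamental weights, and let $\rho$ be their sum. Inequalities between weights
refer to their coordinates in the basis $(\omega_\alpha)$. We use the model
\[
H^0(\lambda)=\{f\in k[G]: f(bg)=\lambda(b)f(g)\text{ for }b\in B\},
\]
on which $G$ acts by right translation. Let $S_\alpha\in H^0(\omega_\alpha)$
be the highest weight vector with $S_\alpha(1)=1$. It equals $1$ on $U^+$. The
$S_\alpha$ are equations of the components of $G\setminus BB^+$. Put
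$\St=H^0((q-1)\rho)$.

\begin{lemma}\label{lem:eval}
Let $\lambda$ be restricted. Restriction from $H^0(\lambda)$ to the functions
on $(U^+)^F$ is injective, and it is bijective for $\St$. The module
$V(\lambda)$ is spanned by the $G^F$-translates of a highest weight vector.
\end{lemma}

\begin{proof}
The module $\St$ is simple for $G^F$ and has dimension $|U^F|$. The dual of
a simple $G^F$-module is generated under $(U^+)^F$ by its unique $B^F$-stable
line (see \cite{St,Hu}). For $\St$ this line is spanned by evaluation at $1$,
which proves the assertion for $\St$. Multiplication by
$\prod_\alpha S_\alpha^{\,q-1-\langle\lambda,\alpha^\vee\rangle}$ embeds
$H^0(\lambda)$ in $\St$ without changing the values on $U^+$. The last
assertion follows by duality.
\end{proof}

\subsection{Colors and Reduced Monomials}
Let $H$ be a connected $F$-stable spherical subgroup. There are finitely many
$(B,H)$-double cosets \cite{Kn}. The open one, $\Omega$, contains a rational
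point $x_0$ by Lang's theorem. The variety $\Omega/H$ is an orbit of a
solvable group, and so it is affine. Hence $G\setminus\Omega$ is a union of
prime divisors, called the \emph{colors}. Let $\CD$ be the set of colors.

For $D\in\CD$, let $s_D$ be the equation of $D$ with $s_D(x_0)=1$. It is an
eigenvector of $H$ in $H^0(\omega_D)$, for some dominant weight
$\omega_D\ne0$. The map $F$ permutes $\CD$, and
\begin{equation}\label{frob}
s_{F(D)}(F(g))=s_D(g)^q .
\end{equation}
For $a\in\mathbb Z_{\ge0}^{\CD}$ we put $s^a=\prod_Ds_D^{a_D}$, and we call
$\sum_Da_D\omega_D$ the \emph{weight} of $a$. We write $s=\prod_Ds_D$.

\begin{definition}[Reduced Monomial]
We call $a$, or $s^a$, \textbf{reduced} if $a_D\le q-1$ for all $D$, and $a$
is not identically $q-1$ on any $F$-orbit in $\CD$.
\end{definition}

A monomial of strictly restricted weight has all its exponents at most
$q-2$, so it is reduced.

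\begin{lemma}\label{lem:col}
\begin{enumerate}
\item The monomials of weight $\lambda$ form a basis of $H^0(\lambda)^K$.
They are eigenvectors of $H$ with distinct characters.
\item The map $(s_D)\colon\Omega\to A:=\mathbb G_m^{\CD}$ is surjective, and
its fibers are the orbits of $U\times K$.
\item The reduced monomials are linearly independent as functions on
$\Omega^F$. If $K\cap x_0^{-1}Ux_0$ is connected, they span the functions on
$\Omega^F$ that are invariant under $U^F\times K^F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $T\times H/K$ acts on $k[G]^{U\times K}$. An eigenfunction has no
zero on $\Omega$, so it is a multiple of a monomial. A Laurent monomial with
trivial character is constant on $\Omega$. Hence the characters of the $s_D$
are linearly independent. This proves (1) and the surjectivity in (2).

The orbits of $U\times K$ in $\Omega$ are the fibers of an equivariant map
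onto a quotient torus of $T\times H/K$. The characters of this torus pull
back to units on $\Omega$, which are multiples of Laurent monomials. So the
$s_D$ separate the orbits, and (2) follows.

By \eqref{frob}, the map in (2) commutes with $F$ for a rational structure on
$A$ in which $A^F=\prod\mathbb F_{q^d}^\times$. There is one factor for each
$F$-orbit in $\CD$, and $d$ is the size of that orbit. Expansion in base $q$
shows that the reduced exponents parametrize the characters of $A^F$. By
Lang's theorem, $\Omega^F\to A^F$ is surjective. Its fibers are single orbits
of $U^F\times K^F$ when the stabilizers in $U\times K$ are connected. These
stabilizers are isomorphic to $K\cap x_0^{-1}Ux_0$. This proves (3).
\end{proof}

\subsection{Lines in the Flag Variety}
Let $P_\alpha\supset B$ be the minimal parabolic subgroup attached to
$\alpha\in\Delta$. The \emph{$\alpha$-line} through $x\in G$ is
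$B\backslash P_\alpha x\simeq\mathbb P^1$. An element of $H^0(\lambda)$
restricts to it as a binary form of degree $\langle\lambda,\alpha^\vee\rangle$.
The $\alpha$-lines that meet $\Omega$ make up the open $H$-orbit in
$P_\alpha\backslash G$.

\begin{lemma}\label{lem:line}
An $\alpha$-line that meets $\Omega$ has at most two points outside $\Omega$,
and none of them lies on two colors. If a color $D$ meets the line in exactly
one point, then $\langle\omega_D,\alpha^\vee\rangle$ is a power of $p$.
\end{lemma}

\begin{proof}
The stabilizer of the line in $H$ is transitive on the part of the line that
lies in $\Omega$. Its identity component acts non-trivially and fixes the
remaining points, so there are at most two of them. The intersection of two
colors is $H$-stable and has codimension two. Its image therefore misses the
open orbit in $P_\alpha\backslash G$. Finally, the map
$B\backslash D\to P_\alpha\backslash G$ has degree
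$\langle\omega_D,\alpha^\vee\rangle$. If it is generically bijective, it is
purely inseparable.
\end{proof}

\begin{definition}[Good Pair]
We call $(G,H)$ \textbf{good} if
\begin{enumerate}
\item[(G1)] $s$ has no multiple zero on any $\alpha$-line that meets
$\Omega$;
\item[(G2)] $K\cap x^{-1}Ux$ is connected for $x\in\Omega$.
\end{enumerate}
\end{definition}

\subsection{Reduction to Simply Connected Groups}\label{ss:red}
Now let $G$ be reductive, and let $\widetilde G$ be the simply connected cover
of its derived group. Let $\widetilde H\subset\widetilde G$ be the identity
component of the inverse image of $HZ(G)$. The two groups have the same flag
variety and the same induced modules, and $H$ and $\widetilde H$ have the same
orbits. Their unipotent elements correspond bijectively, so $\widetilde K$
maps onto $K$, and $\widetilde K^F$ maps into $K^F$.

If $H$ is tame, then $(\widetilde G,\widetilde H)$ is good. Condition (G2) is
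part of the definition. For (G1), let $z$ be a point of a color $D$ on an
$\alpha$-line that meets $\Omega$. The orbit map $H\to P_\alpha\backslash G$
of this line is separable. It factors through the dominant orbit map
$H\to B\backslash D$ of $z$. Hence $B\backslash D\to P_\alpha\backslash G$ is
separable. Its fibers over the open orbit are then reduced, and (G1) follows
from Lemma~\ref{lem:line}.

For the rest of Part~\ref{part:sph}, $G$ is again simply connected. We
consider two assertions about a triple $(G,H,\lambda)$:
\begin{enumerate}
\item[(A)] an element of $H^0(\lambda)$ that vanishes on $\Omega^F$ is zero;
\item[(B)] $H^0(\lambda)^{K^F}=H^0(\lambda)^K$.
\end{enumerate}
For strictly restricted $\lambda$, we must prove (A) for all pairs and (B)
for good pairs.

\section{Groups of Relative Rank One}\label{sec:rank1}

In this section we suppose that $F$ is transitive on $\Delta$, and we make no
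separability assumption. Thus $G=G_0\times\dots\times G_{d-1}$, where
$G_i\simeq SL_r$ with $r\in\{2,3\}$ and $F(G_i)=G_{i+1}$. For $r=3$ the map
$F^d$ is a non-split Frobenius map of $G_0$.

Every proper $F$-stable parabolic subgroup is a Borel subgroup. By the theorem
of Borel and Tits \cite{BT}, a subgroup with non-trivial unipotent radical
lies in a canonical proper parabolic subgroup. Hence $H$ is reductive or lies
in an $F$-stable Borel subgroup.

\subsection{Solvable Subgroups}

\begin{proposition}\label{prop:solv}
If $H$ is solvable, then \textup{(A)} holds for strictly restricted
$\lambda$, and \textup{(B)} holds for all restricted $\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Tori.} If $H$ is a torus, then (B) is trivial. Sphericity
forces $r=2$ and forces $H$ to be a maximal torus. If $\Omega^F=G^F$, then (A)
is Lemma~\ref{lem:eval}. Otherwise some rational flag has a component fixed by
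$H$. Applying $F$, we see that all its components are fixed. So, after
conjugation by $G^F$, we may assume in all remaining cases that
$H\subset B^+$.

\textbf{Step 2. The weights of the colors.} The $S_\alpha$ now define colors.
Let $\CD_0$ be the set of the other colors. We claim that
\begin{equation}\label{lerho}
\sum_{D\in\CD_0}\omega_D\le\rho .
\end{equation}
Every $\alpha$-line meets the zero set of $S_\alpha$. By
Lemma~\ref{lem:line}, an $\alpha$-line that meets $\Omega$ meets at most one
member of $\CD_0$, and does so in a single point. Hence the
$\alpha$-coordinate $m$ of the sum in \eqref{lerho} is zero or a power of $p$.
It is independent of $\alpha$, because $F$ is transitive on $\Delta$.

Suppose that $m>1$, and take $D\in\CD_0$. Then $s_D$ is a $p$-th power on each
of these lines, and $\omega_D$ is divisible by $p$. So $s_D$ is killed by the
right-invariant vector fields attached to $\Lie B$ and to the simple roots.
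In type $A$ these generate $\Lie G$. Therefore $ds_D=0$, and $s_D$ is a $p$-th
power in $k[G]$. This contradicts its irreducibility and proves
\eqref{lerho}.

\textbf{Step 3. Proof of (A).} Suppose that $f$ vanishes on $\Omega^F$. Then
$f\prod_{D\in\CD_0}s_D$ vanishes on $(U^+)^F$. Its weight is restricted by
\eqref{lerho}, so it is zero by Lemma~\ref{lem:eval}.

\textbf{Step 4. Proof of (B).} The group $U\times K$ acts with trivial
stabilizers on $BB^+$. By Lemma~\ref{lem:col}(2) we have
$|\CD|=\dim G-\dim U-\dim K$, and so $|\CD_0|=\dim U-\dim K$. By
\eqref{lerho}, any choice of exponents in $[0,q-1]$ on $\CD_0$ can be
completed by powers of the $S_\alpha$ to a monomial of weight $(q-1)\rho$.
Consequently
\[
\dim\St^K\ge q^{|\CD_0|}=[(U^+)^F:K^F]=\dim\St^{K^F},
\]
where the last equality is Lemma~\ref{lem:eval}. This proves (B) for $\St$.
The embedding $H^0(\lambda)\to\St$ in the proof of that lemma commutes with
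$U^+$, so (B) holds for every restricted $\lambda$.
\end{proof}

\subsection{Reductive Subgroups}

\begin{lemma}\label{lem:list}
Suppose that $H$ is not solvable. Then $d=em$, and $K$ is the direct product
of groups $K_j\subset G^{(j)}:=\prod_{i\equiv j\bmod e}G_i$, for $0\le j<e$,
which $F$ permutes cyclically. Up to an automorphism of $G^{(0)}$, the pair
$(G^{(0)},K_0)$ is one of the following:
\begin{enumerate}
\item[(i)] $(SL_r,SL_r)$;
\item[(ii)] $(SL_2^m,\operatorname{diag}SL_2)$ with $m=2$ or $3$;
\item[(iii)] $(SL_3,SL_2)$;
\item[(iv)] $(SL_3,SO_3)$ with $p$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ is reductive and $K=[H,H]$. The projections $\pi_i(K)\subset G_i$
are non-trivial and semisimple, and $F$ permutes them.

Suppose that $\pi_i(K)\ne G_i$. Then $r=3$ and $\pi_i(K)$ has type $A_1$. If
it is irreducible on $k^3$, then $p$ is odd and the group is $SO_3$. Otherwise
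it stabilizes both a line and a plane, because $F^d$ interchanges the two
kinds of stabilizers. The line and the plane are complementary, since the
group is not solvable. We then obtain the standard $SL_2$.

In every case $\pi_i(K)$ is simple, so exactly one simple factor of $K$
projects non-trivially to $G_i$. This gives the product decomposition.

The image of $H$ in $G^{(0)}$ is spherical. Its dimension is at most
$\dim K_0$, except that it may be as large as $\dim K_0+m$ in the case
$SL_2\subset SL_3$. The flag variety of $G^{(0)}$ has dimension $m$ for $r=2$
and $3m$ for $r=3$. Hence $m\le3$ for $r=2$, $m\le2$ if $\pi_i(K)=SL_3$, and
$m=1$ in the other cases.

Let $m>1$. The isogenies $\pi_{je}\colon K_0\to SL_r$ all have the same
degree, since $\pi_{i+e}F^e=F^e\pi_i$. In type $A$, an isogeny from a given
group onto $SL_r$ is determined by its degree up to an automorphism of
$SL_r$. So the scheme-theoretic kernels coincide. Their intersection is
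trivial, and hence each $\pi_{je}$ is an isomorphism. The case $r=3$, $m=2$
cannot occur, since $F^d=(F^e)^2$ would then be split on $K_0\simeq G_0$.
\end{proof}

In each case $K$ is itself spherical, with the same open double coset as $H$.
The colors of $(G^{(0)},K_0)$ are as follows.
\begin{itemize}
\item In (i) there are none.
\item In (ii) they are the loci where two of the $m$ points of $\mathbb P^1$
coincide.
\item In (iii) they are the loci where the point of the flag lies on the
$SL_2$-stable line, or the line of the flag contains the $SL_2$-fixed point.
Their weights are the two fundamental weights.
\item In (iv) they are the loci where the point of the flag lies on the
conic, or the line is tangent to it. Their weights are twice the fundamental
weights.
\end{itemize}
It follows by inspection that $(G,K)$ is good. In (ii)--(iv), the stabilizer
of a generic flag contains no non-trivial unipotent element.

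\begin{proposition}\label{prop:A1}
In relative rank one, \textup{(A)} holds for every $H$ and every strictly
restricted $\lambda$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:solv} we may assume that $H$ is not solvable. It
suffices to find a non-zero section $g$, of weight at most $\rho$, that
vanishes on $G^F\setminus\Omega$. Indeed, if $f$ vanishes on $\Omega^F$, then
$fg=0$ by Lemma~\ref{lem:eval}.

Take $g=1$ in case (i) and $g=s$ in case (iii). In cases (ii) and (iv) the
colors form a single $F$-orbit, so a rational point outside $\Omega$ lies on
all of them. In case (ii) we may take any $s_D$. In case (iv) the first
component of such a point consists of a point of the conic and its tangent
line. These flags form a copy of $\mathbb P^1$ on which the line bundle of
weight $\rho$ for $SL_3$ has degree $4$. This bundle has an $8$-dimensional
space of sections on the flag variety, so a non-zero section vanishes on the
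curve.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now return to a general simply connected $G$, and apply the preceding
section along the fibers of the flag variety.

\subsection{Local Pairs}
Let $J\subset\Delta$ be an $F$-orbit. Let $P_J\supset B$ be the corresponding
parabolic subgroup, and let $G_J$ be the derived group of its standard Levi
subgroup. Then $G_J$ is simply connected and has relative rank one.

For $x\in G^F$, the group $xHx^{-1}\cap P_J$ acts on the flag variety
$B\backslash P_J$ of $G_J$ with finitely many orbits. Let $H_{x,J}\subset G_J$
be the connected subgroup that has the same image in the adjoint group of
$G_J$ as the identity component of this group. It is $F$-stable and
spherical. We write $K_{x,J}$ and $\Omega_{x,J}$ for the associated objects.
An element $y\in G_J$ lies in $\Omega_{x,J}$ if and only if $ByxH$ is dense in
$P_JxH$. For $f\in H^0(\lambda)$ we put
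\[
f_x(y)=f(yx)\qquad(y\in G_J).
\]
This is an element of the induced module of $G_J$ of weight $\lambda|_J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $f$ vanish on $\Omega^F$. By Lemma~\ref{lem:eval} it suffices to show that
$f$ vanishes on $G^F$. If it does not, choose $x\in G^F$ with $f(x)\ne0$ and
$\dim BxH$ maximal. The closure of $BxH$ is not $G$, so it is not stable under
some $P_\alpha$. Let $J$ be the $F$-orbit of $\alpha$. For
$y\in\Omega_{x,J}^F$ we have $\dim ByxH>\dim BxH$, and therefore $f_x(y)=0$.
Proposition~\ref{prop:A1} gives $f_x=0$, which contradicts
$f_x(1)=f(x)\ne0$.
\end{proof}

\subsection{From Local Pairs to the Whole Group}
Suppose that $(G,H)$ is good and $x\in\Omega^F$. Then $y\in\Omega_{x,J}$ if
and only if $yx\in\Omega$. Normalize the equations $s_E$ of the colors $E$ of
$(G_J,H_{x,J})$ by $s_E(1)=1$. These are the irreducible factors of
$y\mapsto s(yx)$. Each $s_E$ has a zero on some $\alpha$-line through $1$, so
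by (G1) each occurs exactly once.

It follows that $s_E$ divides $y\mapsto s_D(yx)$ for a unique color
$D=D(E)$. The map $E\mapsto D(E)$ commutes with $F$, and its image is
\[
\CD_J=\{D\in\CD:\omega_D|_J\ne0\}.
\]
Writing $a^x_E=a_{D(E)}$, we obtain
\begin{equation}\label{local}
s^a(yx)=s^a(x)\,s^{a^x}(y)\qquad(y\in G_J).
\end{equation}
The weight of $a^x$ is the restriction to $J$ of the weight of $a$. If $a$ is
reduced, so is $a^x$. Moreover, $a^x=b^x$ if and only if $a$ and $b$ agree on
$\CD_J$.

\begin{proposition}\label{prop:glob}
Let $(G,H)$ be good and let $\lambda$ be strictly restricted. If
\textup{(B)} holds for $(G_J,H_{x,J},\lambda|_J)$ for all $J$ and all
$x\in\Omega^F$, then it holds for $(G,H,\lambda)$.
\end{proposition}

\begin{proof}
Let $f\in H^0(\lambda)^{K^F}$. By (G2) and Lemma~\ref{lem:col}(3), we have
$f=\sum_ac_as^a$ on $\Omega^F$, where $a$ runs over the reduced exponents. Fix
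$J$. For $x\in\Omega^F$, formula \eqref{local} gives
\begin{equation}\label{fx}
f_x=\sum_a c_as^a(x)\,s^{a^x}\qquad\text{on }\Omega_{x,J}^F .
\end{equation}
The right-hand side is invariant under $K_{x,J}^F$. By
Proposition~\ref{prop:A1}, so is $f_x$. By hypothesis and
Lemma~\ref{lem:col}(1), $f_x$ is then a combination of monomials of weight
$\lambda|_J$. These monomials are reduced.

Let $b$ be a reduced exponent whose weight differs from $\lambda$ on $J$.
Comparing the coefficients of $s^{b^x}$ in \eqref{fx}, by means of
Lemma~\ref{lem:col}(3) for the local pair, we find
\[
\sum_{a:\ a=b\text{ on }\CD_J}c_as^a(x)=0 .
\]
The range of summation does not depend on $x$, and the identity holds for all
$x\in\Omega^F$. Lemma~\ref{lem:col}(3) for $(G,H)$ gives $c_b=0$.

As $J$ was arbitrary, every $a$ with $c_a\ne0$ has weight $\lambda$. Hence
$f-\sum_ac_as^a$ belongs to $H^0(\lambda)$ and vanishes on $\Omega^F$. It is
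zero by Theorem~\ref{thm:main}(1), and so $f$ is fixed by $K$.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:glob}, it remains to prove (B) for every pair of
relative rank one and every strictly restricted $\lambda$. The solvable case
is Proposition~\ref{prop:solv}. We go through the list in
Lemma~\ref{lem:list}.

\textbf{Case (i).} Here $K=G$. A $G^F$-invariant section $f$ takes a constant
value $c$ on $G^F$. By Lemma~\ref{lem:eval},
$f=c\prod_\alpha S_\alpha^{\langle\lambda,\alpha^\vee\rangle}$. For
$\lambda\ne0$ this product vanishes at some rational point, so $c=0$. Thus (B)
holds.

\textbf{Cases (ii)--(iv).} Assertion (B) involves $F$ only through its
restriction to $K$. We may therefore change the rational structure of $G$.

The group $K_0$ has type $A_1$, so $F^e$ is split on it. The embeddings in
(ii)--(iv) are defined over the prime field. Hence $F^e|_{K_0}$ extends to a
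split $q^e$-Frobenius map of $G^{(0)}$. This extension has the form
$\gamma F^e$, where $\gamma$ is an automorphism of $G^{(0)}$ that is trivial
on $K_0$. Extend $\gamma$ by the identity on the other $G^{(j)}$. Then
$F'=\gamma F$ is a $q$-Frobenius map of $G$ that agrees with $F$ on $K$.

Apply Proposition~\ref{prop:glob} to the good pair $(G,K)$ with the Frobenius
map $F'$. An $F'$-orbit $J$ contains exactly one simple root of each
$G^{(j)}$, so $G_J\simeq SL_2^e$. Since $K=\prod_jK_j$, each local subgroup is
a product of connected subgroups of the $e$ factors, which $F'$ permutes
transitively. It is therefore solvable or equal to $G_J$. Both cases have been
treated, so (B) holds.
\end{proof}

\part{Branching laws and examples}\label{part:br}

\section{General Linear Groups}\label{sec:GL}

In this section we prove Theorem~\ref{thm:GL}. Weights with a coordinate
$q-1$ are now allowed, and we deal with them by an explicit computation.
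Embed $G'=GL_{n-1}$ in the upper left corner of $G=GL_n$. Let $B$ be the lower
triangular subgroup of $G$. Let $T'$ and $N'$ be the diagonal and the upper
unitriangular subgroups of $G'$.

\subsection{A Basis of Fixed Vectors}
For $1\le i\le n-1$, let $M_i$ and $M_i'$ be the minors on the first $i$ rows,
with columns $\{1,\dots,i\}$ and $\{1,\dots,i-1,n\}$ respectively. For $\mu$
interlacing $\lambda$, put
\[
v_\mu={\det}^{\lambda_n}\prod_{i=1}^{n-1}
M_i^{\,\mu_i-\lambda_{i+1}}(M_i')^{\lambda_i-\mu_i}\in H^0(\lambda).
\]
This vector is fixed by $N'$ and has weight $\mu$ under $T'$.

\begin{lemma}\label{lem:basis}
If $\lambda$ is restricted, the $v_\mu$ form a basis of
$H^0(\lambda)^{N'^F}$.
\end{lemma}

\begin{proof}
They are independent because their weights are distinct. For a Steinberg
weight there are $q^{n-1}=[(U^+)^F:N'^F]$ of them, so they form a basis by
Lemma~\ref{lem:eval}.

In general, multiplication by $S=\prod_iM_i^{\,q-1-\lambda_i+\lambda_{i+1}}$
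embeds $H^0(\lambda)$ in the module attached to a Steinberg weight. If $v$ is
fixed by $N'^F$, then $Sv$ is a combination of the basis vectors just found.
The image of the embedding is $T'$-stable, so each basis vector that occurs is
divisible by $S$. The minors are pairwise non-associate primes of $k[G]$.
Hence each quotient is one of the $v_\mu$.
\end{proof}

\subsection{A Symmetry of the Coefficients}
Let $\Psi\colon V(\nu)\to H^0(\lambda)$ be a $G'^F$-homomorphism. By
Lemma~\ref{lem:eval}, it is determined by the image $v$ of a highest weight
vector. Write $v=\sum_\mu c_\mu v_\mu$. Since $T'^F$ acts on $v$ by $\nu$,
every $\mu$ in the support of $c$ has the form
$\nu+(q-1)\gamma$ with $\gamma\in\mathbb Z^{n-1}$. We write $c(\gamma)$ for
$c_\mu$, and put $c(\gamma)=0$ if $\mu$ does not interlace $\lambda$.

\begin{lemma}\label{lem:sym}
The function $c(\gamma)$ is invariant under permutations of the coordinates.
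If $c(\gamma)\ne0$ and $\gamma_i\ne\gamma_{i+1}$, then
$\nu_i-\nu_{i+1}=q-1$.
\end{lemma}

\begin{proof}
Fix $i\le n-2$. Let $\alpha$ be the $i$-th simple root of $G'$, let
$\varphi\colon SL_2\to G'$ be the corresponding embedding, and put
$t=\nu_i-\nu_{i+1}$. For $y\in SL_2(\Fq)$, the vector $\varphi(y)v$ is given
by a vector-valued form of degree $t$ in the first column $(y_1,y_2)$ of $y$.
This is because the same holds for the highest weight vector of $V(\nu)$.

The centralizer of $\varphi(SL_2)$ in $T'$ is a torus, and the projections
onto its weight spaces commute with $\varphi(SL_2)$. So the same statement
holds for each partial sum $\sum_{\mu\in C}c_\mu v_\mu$, where $C$ is the
intersection of the support with a coset of $\mathbb Z\alpha$.

Let $x$ be the identity matrix with its last column replaced by a column of
ones. At $x\varphi(y)$ we have $M_i=y_1$ and $M_{i+1}'=y_1-y_2$, while the
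determinant and all the other $M_j$, $M_j'$ equal $1$. Put $\xi=y_1$ and
$\eta=y_1-y_2$. We conclude that the polynomial
\[
R=\sum_{\mu\in C}c_\mu\,\xi^{\mu_i-\lambda_{i+1}}\eta^{\lambda_{i+1}-\mu_{i+1}}
\]
agrees on $\Fq^2\setminus\{0\}$ with a form $R_0$ of degree $t$. Both $R$ and
$R_0$ have degree at most $q-1$ in each variable. Hence, for some
$\kappa\in k$,
\begin{equation}\label{kappa}
R-R_0=\kappa\,(1-\xi^{q-1})(1-\eta^{q-1}).
\end{equation}

Two elements of $C$ differ by a multiple of $(q-1)\alpha$. Therefore $R$ has
at most one term, or else it has the two monomials $1$ and
$\xi^{q-1}\eta^{q-1}$.

If $\kappa=0$, then every $\mu\in C$ satisfies $\mu_i-\mu_{i+1}=t$, that is,
$\gamma_i=\gamma_{i+1}$. Suppose that $\kappa\ne0$. Since $t<2(q-1)$, the
monomial $\xi^{q-1}\eta^{q-1}$ occurs in $R$ with coefficient $\kappa$. Then
$\xi^{q-1}$ does not occur in $R$, so it occurs in $R_0$, and $t=q-1$. Now
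\eqref{kappa} shows that $1$ also occurs in $R$ with coefficient $\kappa$. The
two elements of $C$ thus have the same coefficient, and they satisfy
$\gamma_i-\gamma_{i+1}=\pm1$. They differ by $(q-1)\alpha$, so the
transposition $(i,i+1)$ interchanges the two vectors $\gamma$. This proves
both assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GL}}

\begin{proof}
(1) Suppose that the support of $c$ contains a non-constant vector $\gamma$.
By Lemma~\ref{lem:sym} it contains all permutations of $\gamma$, and so
$\nu_i-\nu_{i+1}=q-1$ for every $i$. Moreover, each coordinate $\mu_j$ takes
two values on the support. They are congruent modulo $q-1$ and lie in
$[\lambda_{j+1},\lambda_j]$. They must be the two endpoints, and
$\lambda_j-\lambda_{j+1}=q-1$. Hence $(\lambda,\nu)$ is exceptional.

Suppose next that the support contains two different constant vectors. The
corresponding weights must be $(\lambda_1,\dots,\lambda_{n-1})$ and
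$(\lambda_2,\dots,\lambda_n)$, and again $(\lambda,\nu)$ is exceptional.

Thus, for a non-exceptional pair, $v$ is a multiple of a single $v_\mu$ with
$\mu\in\nu+(q-1)\mathbb Z\mathbf 1$, and at most one such $\mu$ interlaces
$\lambda$. Conversely, such a $v_\mu$ defines a non-zero $G'$-homomorphism
from $V(\mu)$, and $V(\mu)\simeq V(\nu)$ over $G'^F$. This proves (1).

(2) The space $\Hom_{G'^F}(L(\nu),L(\lambda))$ embeds in the space considered
in (1), which gives the upper bound. For an exceptional pair we may twist so
that both modules are Steinberg modules. They are projective and lift to
characteristic zero, so the multiplicity equals that of the complex
characters. By the rule of Thoma and Zelevinsky \cite{Th}, \cite[\S13]{Ze},
this is the number of partitions that arise from both $(1^n)$ and $(1^{n-1})$
by removing a vertical strip. That number is $n$.

(3) A simple $G'^F$-submodule is the image of a homomorphism from some
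$V(\nu)$ with $\nu$ restricted. By (1) it is $G'$-stable, and it is then
simple for $G'$. Conversely, a simple $G'$-submodule contains a simple
$G'^F$-submodule. The latter is $G'$-stable, so the two are equal.
\end{proof}

\section{Unitary and Orthogonal Groups}\label{sec:UO}

We deduce Theorem~\ref{thm:UO} from Part~\ref{part:sph}. The following lemma
is well known. We include the argument because separability is needed.

\begin{lemma}\label{lem:free}
For the pairs \eqref{pairs}, the group $G'$ has an open orbit in the flag
variety of $G\times G'$, with trivial scheme-theoretic stabilizer.
\end{lemma}

\begin{proof}
We work over $k$. The flag variety has dimension $\dim G'$, so it suffices to
find a point with trivial stabilizer. Write $W\oplus ke$ for the standard
module of $G$, where $W$ is that of $G'$.

In the linear case, choose $w\in W$ and $w^*\in W^*$ with $w^*(w)=1$. Consider
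the flags containing the line $k(e+w)$ and the hyperplane $\ker(e^*-w^*)$, and
put $W'=\ker w^*$. In the orthogonal case, choose $w\in W$ with $e+w$
isotropic. Consider the flags containing $k(e+w)$, and put
$W'=W\cap w^\perp$.

In both cases these flags correspond to the flags of $W'$. The stabilizer in
$G'$ of the chosen subspaces is $GL(W')$, respectively $SO(W')$. We are
reduced to the same problem for $W\supset W'$, and induction finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UO}]
Let $B'=T'U'$ be an $F$-stable Borel subgroup of $G'$, whose roots we take to
be negative. By Lemma~\ref{lem:free}, both $B'\subset G$ and
$G'\subset G\times G'$ are tame. Moreover, $B'^F$ is transitive on the
rational points of its open orbit in $B\backslash G$.

\textbf{Step 1. Multiplicity one.} By Theorem~\ref{thm:main}(1), every
eigenspace of $B'^F$ in $H^0(\lambda)$ has dimension at most one. A simple
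$G'^F$-module has a one-dimensional space of $U'^F$-fixed vectors. Hence the
$G'^F$-socle of $H^0(\lambda)$ is multiplicity-free.

By Theorem~\ref{thm:main}(2), the space $H^0(\lambda)^{U'^F}$ equals
$H^0(\lambda)^{U'}$. So $T'$ acts on it and preserves the eigenspaces of
$T'^F$. Every eigenvector of $B'^F$ is therefore an eigenvector of $B'$.

\textbf{Step 2. Reduction to a bound on weights.} Let
$\tau\subset H^0(\lambda)$ be a simple $G'^F$-submodule, and let $v$ span
$\tau^{U'^F}$. By Step 1, $B'$ acts on $v$ by a character $-\mu$, where $\mu$
is dominant. It suffices to show that $\mu$ is restricted. In that case the
span of $G'v$ is a quotient of a restricted Weyl module, so it equals $\tau$
by Lemma~\ref{lem:eval}. The converse then follows as in the proof of
Theorem~\ref{thm:GL}(3).

\textbf{Step 3. Two matrix coefficients.} We pass to the simply connected
cover $\widetilde G\times\widetilde G'$ of the derived group of $G\times G'$,
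as in Section~\ref{ss:red}. The function
\[
\Phi(g,g')=v(gg'^{-1})
\]
lies in $H^0(\lambda,\mu)$ and is invariant under the diagonal subgroup. By
Lemma~\ref{lem:col}(1), we may scale it to be a monomial $s^a$. Since $G'$ is
transitive on its own flag variety, every color has a non-zero weight on
$\widetilde G$. As $\lambda$ is strictly restricted, all $a_D$ are at most
$q-2$.

Over $\widetilde G'^F$ the module $\tau$ is semisimple, and its space of
$U'^F$-fixed vectors is a line. It is therefore simple, and isomorphic to
$L(\nu)^*$ for a restricted weight $\nu$. Let $*$ denote the algebraic action
of $\widetilde G'$ on $\tau$ given by this isomorphism. Then
\[
f(g,g')=(g'^{-1}*v)(g)
\]
lies in $H^0(\lambda,\nu)$ and agrees with $\Phi$ at all rational points.

\textbf{Step 4. The weight $\mu$ is restricted.} Let $J$ be an $F$-orbit of
simple roots of $G'$, and let $x\in\Omega^F$. The local subgroup $H_{x,J}$ is
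solvable, because it comes from a subgroup of $G'$ that fixes a flag of $G$.
By \eqref{local}, $f_x$ agrees on $G_J^F$ with a non-zero multiple of the
reduced monomial $s^{a^x}$. By Lemma~\ref{lem:eval}, $f_x$ is fixed by
$K_{x,J}^F$. By Proposition~\ref{prop:solv}, it is a combination of monomials
of weight $\nu|_J$.

The weights of the colors in an $F$-orbit add up to at least $\rho|_J$. Hence
a monomial of the restricted weight $\nu|_J$ is either reduced, or is the
$(q-1)$-th power of the product over one $F$-orbit. In the second case it
equals $1$ on $\Omega_{x,J}^F$, by \eqref{frob}. Lemma~\ref{lem:col}(3) now
shows that $a^x$ has weight $\nu|_J$ or is zero. The weight of $a^x$ is
$\mu|_J$, so $\mu|_J$ is restricted in either case. Since $J$ was arbitrary,
$\mu$ is restricted.
\end{proof}

\section{Examples}\label{sec:ex}

We give two classes of tame subgroups, and then show that the hypotheses of
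Theorem~\ref{thm:main}(2) cannot be removed.

\subsection{Tame Subgroups}

\begin{example}[Symmetric subgroups]
Let $p$ be odd, let $\theta$ be an involution of $G$, and let
$H=(G^\theta)^\circ$. Over $k$ there is a parabolic subgroup $P$ such that
$\theta(P)$ is opposite to $P$ and $L=P\cap\theta(P)$ satisfies
$[L,L]\subset H$ \cite[\S4]{HW}. Choose $B\subset P$. For
$X\in\Lie R_u(P)$ we have $X+\theta X\in\Lie H$. It follows that
$\Lie G=\Lie B+\Lie H$. Moreover, $H\cap U=L\cap U$ is connected. Hence $H$ is
tame.
\end{example}

\begin{example}[Reduction modulo $p$]
Let $H\subset G$ be a connected spherical subgroup over a number field. After
a finite extension we may choose $B$ with $\Lie G=\Lie B+\Lie H$. The
unipotent group $H\cap U$ is connected in characteristic zero. Both properties
persist in an integral model outside finitely many primes.
\end{example}

\subsection{Sharpness of the Hypotheses}

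\begin{example}[The bound $q-2$, and sphericity]\label{ex:sharp}
Let $q=p\ge5$, and let $H=SL_2$ be the diagonal subgroup of $G=SL_2^m$. Choose
$0\le\lambda_i\le p-1$ with $\sum_i\lambda_i=3(p-1)$. For vectors
$w_1,\dots,w_m\in k^2$, put
\[
f(w_1,\dots,w_m)=\sum_{z\in\mathbb P^1(\mathbb F_p)}\ \prod_{i=1}^m
\det(w_i,z)^{\lambda_i}.
\]
Each summand is independent of the rational representative of $z$, and $f$ is
an $H^F$-invariant element of $H^0(\lambda)$. Let $c_j(t)$ be the coefficient
of $z^j$ in $\prod_i(z-t_i)^{\lambda_i}$. At $w_i=(1,t_i)$ we find
\[
f=-c_{p-1}(t)-c_{2(p-1)}(t).
\]
The two terms are non-zero and homogeneous of different degrees. So $f$ is not
invariant under the diagonal torus of $H$.

For $m=3$ the subgroup $H$ is tame and $\lambda=(q-1)\rho$. For $m=4$ we may
take $\lambda$ strictly restricted, but $H$ is not spherical.
\end{example}

\begin{example}[Separability]\label{ex:insep}
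Let $q=p\ge3$ and $H=\{(h,F(h))\}\subset SL_2\times SL_2$. This subgroup is
spherical, and its generic stabilizer is a torus, but its orbit map is
inseparable. It acts irreducibly on $H^0(1,1)$. On the other hand, $H^F$ is
the diagonal subgroup, which fixes a non-zero vector.
\end{example}

\end{document}
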